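# A short proof of the Alexander type theorem for the spectral unit ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zwonek's theorem that every proper holomorphic self-mapping of the spectral unit ball $\Omega_n$, $n\ge2$, is an automorphism. It uses neither the classification of proper mappings of the symmetrized polydisc nor the geometry of isospectral sets.

*Keywords:* spectral unit ball, proper holomorphic mappings, scalar matrices, regular sequences

---

Fix $n\ge 2$. We write $\mathcal M_n$ for the complex $n\times n$ matrices, $\mathbb I_n$ for the identity matrix and $\mathbb D$ for the unit disc. Multiples of $\mathbb I_n$ are called *scalar*. For $A\in\mathcal M_n$ let $\rho(A)$ be the spectral radius, $P_A(t):=\det(t\mathbb I_n-A)$ the characteristic polynomial, and $\sigma(A)\in\mathbb C^n$ the vector of non-leading coefficients of $P_A$. The *spectral unit ball* is the domain
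$$\Omega_n:=\{A\in\mathcal M_n:\rho(A)<1\}.$$
It is unbounded, but $\sigma$ is bounded on it.

By a theorem of Alexander, proper holomorphic self-mappings of the Euclidean ball of dimension at least two are automorphisms (see [Ale 1977]). Zwonek obtained the same conclusion for $\Omega_n$ (see [Zwo 2008]), and his proof is the only earlier one known to us. It starts from Theorem 17 in [Edi-Zwo 2005], which rests on the classification of proper self-mappings of the symmetrized polydisc and on the pluricomplex Green function. The fibres of $\sigma$ are then shown to be irreducible by means of non-derogatory matrices. Injectivity is proved on one fibre and carried to all the others by an open-and-closed argument for proper mappings of singular analytic sets. Finally, iteration and a comparison of tangent spaces show that different fibres have different images.

We need none of these steps. The main observation, which we have not seen elsewhere, is that one differentiation of a trace shows that *preimages of scalar matrices are scalar* (Lemma 4). The degree of the mapping can then be computed at a single point. The part of [Edi-Zwo 2005] that we need also becomes easy, and we prove it too (Lemma 5).

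Apart from the classical theorems of elementary function theory, we use two textbook facts.

**(A)** (see [Rud 1980], Section 15.1, and [Chi 1989]) A proper holomorphic mapping $F:D\to D'$ between domains in $\mathbb C^N$ is onto and has a finite degree $m$: each fibre has at most $m$ points, and the fibre over a regular value has exactly $m$. For $u\in\mathcal O(D)$ the function $y\mapsto\prod_{x\in F^{-1}(y)}u(x)$ is holomorphic on $D'$. Here the points of a fibre are repeated according to their multiplicities, so there are always $m$ factors.

**(B)** (see [Mat 1986], Theorems 17.4 and 17.8) If $N$ holomorphic germs $g_1,\dots,g_N$ at $a\in\mathbb C^N$ have an isolated common zero at $a$, then they form a regular sequence in any order. In particular, each $g_j$ is a non-zero-divisor modulo the others. Hence a relation $\sum_j g_jh_j=0$ with holomorphic germs $h_j$ forces every $h_j$ into the ideal $(g_1,\dots,g_N)$.

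**Theorem 1** (see [Zwo 2008])**.** *For $n\ge2$, every proper holomorphic mapping $F:\Omega_n\to\Omega_n$ is an automorphism.*

From now on $F$ is such a mapping. We begin with a known consequence of Liouville's theorem and recall its proof.

**Lemma 2** (cf. [Ran-Whi 1991] and Lemma 13 in [Edi-Zwo 2005])**.** *If $u\in\mathcal O(\Omega_n)$ is bounded, then $u(A)$ depends only on $\sigma(A)$. In particular, $\sigma(F(A))$ depends only on $\sigma(A)$.*

*Proof.* Write $A=e^{C}(\Lambda+U)e^{-C}$, where $U$ is strictly upper triangular and the diagonal matrix $\Lambda$ lists the eigenvalues of $A$ in any prescribed order. The entire function $t\mapsto u(e^{tC}(\Lambda+tU)e^{-tC})$ is bounded, so $u(A)=u(\Lambda)$. ∎

Applied in the target, the same lemma shows that $F$ maps each fibre of $\sigma$ *onto* a fibre of $\sigma$.

**Lemma 3.** *If $A,Y\in\Omega_n$ and $\sigma(Y)=\sigma(F(A))$, then $Y=F(X)$ for some $X\in\Omega_n$ with $\sigma(X)=\sigma(A)$.*

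*Proof.* Otherwise there is an affine function $\ell:\mathbb C^n\to\mathbb C$ that vanishes at $\sigma(A)$ and at no point of the finite set $\sigma(F^{-1}(Y))$. By (A),
$$v(Z):=\prod_{X\in F^{-1}(Z)}\ell(\sigma(X))$$
is a bounded holomorphic function on $\Omega_n$. It satisfies $v(F(A))=0\neq v(Y)$, which contradicts Lemma 2. ∎

The next lemma is the main step.

**Lemma 4.** *If $F(A)$ is scalar, then $A$ is scalar. Moreover, there is a holomorphic surjection $b:\mathbb D\to\mathbb D$ such that $F(\lambda\mathbb I_n)=b(\lambda)\mathbb I_n$ for all $\lambda\in\mathbb D$.*

*Proof.* Let $F(A)=c\mathbb I_n$ and put $G:=F-c\mathbb I_n$. Fix $C\in\mathcal M_n$, and for $X\in\Omega_n$, $t\in\mathbb C$ define
$$X_t:=e^{tC}Xe^{-tC},\qquad H(X):=G'(X)(CX-XC),$$
so that $\frac{d}{dt}G(X_t)=H(X_t)$. The function $\operatorname{tr}(G^2)$ is bounded by $4n$, so by Lemma 2 it is constant along each curve $t\mapsto X_t$. Differentiating at $t=0$ gives
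$$\operatorname{tr}(GH)=\sum_{j,k=1}^n G_{jk}H_{kj}=0\quad\text{on }\Omega_n.$$
The fibres of $F$ are finite, so $A$ is an isolated common zero of the $n^2$ functions $G_{jk}$. By (B), the germs of the $H_{kj}$ at $A$ lie in the ideal generated by the $G_{jk}$. Hence $\|H\|\le M\|G\|$ near $A$ for some constant $M$.

The entire mapping $g(t):=G(A_t)$ therefore satisfies $g(0)=0$ and $\|g'\|\le M\|g\|$ near $0$. Differentiation lowers the order of a zero of finite order, so $g\equiv0$. Thus the curve $A_t$ lies in the finite set $F^{-1}(c\mathbb I_n)$. It is then constant, which gives $CA=AC$. As $C$ was arbitrary, $A$ is scalar.

Since $F$ is onto, it follows that for each $c\in\mathbb D$ there is a $\lambda\in\mathbb D$ with $F(\lambda\mathbb I_n)=c\mathbb I_n$. So $F(\lambda\mathbb I_n)$ is scalar for uncountably many $\lambda$, and hence for all $\lambda\in\mathbb D$ by the identity principle. This defines $b$ and shows that it is onto. ∎

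The function $b$ determines all the spectra. We prove this by the method of Remmert and Stein (see [Rem-Ste 1960]), which is short here because $b$ is already at hand.

**Lemma 5** (cf. Theorem 17 in [Edi-Zwo 2005])**.** *If $A\in\Omega_n$ has eigenvalues $\lambda_1,\dots,\lambda_n$, counted with multiplicities, then*
$$P_{F(A)}(t)=\prod_{j=1}^n\bigl(t-b(\lambda_j)\bigr).\tag{1}$$

*Proof.* For $\lambda\in\mathbb D$ and $z\in\mathbb D^{n-1}$ let $p_{\lambda,z}$ be the characteristic polynomial of $F(\operatorname{diag}(\lambda,z))$. Its coefficients are bounded holomorphic functions of $(\lambda,z)$. We claim that
$$p_{\lambda,w}\text{ and }p_{\lambda,\tilde w}\text{ have a common root for all }\lambda\in\mathbb D,\ w,\tilde w\in\mathbb D^{n-1}.\tag{2}$$
Fix $w,\tilde w$ and let $R(\lambda)$ be the resultant of these two polynomials. Then $R\in\mathcal O(\mathbb D)$, and we must show that $R\equiv0$. By the maximum principle it suffices to show that every sequence $(\zeta_\nu)\subset\mathbb D$ with $|\zeta_\nu|\to1$ has a subsequence along which $R(\zeta_\nu)\to0$. By Montel's theorem we may assume that $p_{\zeta_\nu,z}\to q_z$ coefficientwise, locally uniformly in $z$. Each $q_z$ is monic of degree $n$, with roots in $\overline{\mathbb D}$.

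The polynomial $q_0$ has a root $\eta\in\partial\mathbb D$. Indeed, otherwise diagonal matrices $Y_\nu$ with $P_{Y_\nu}=p_{\zeta_\nu,0}$ would stay in a compact set $K\subset\Omega_n$. By Lemma 3 each $\zeta_\nu$ would then be an eigenvalue of a matrix in the compact set $F^{-1}(K)\subset\Omega_n$, contrary to $|\zeta_\nu|\to1$.

The functions $z\mapsto p_{\zeta_\nu,z}(\eta)$ have no zeros in $\mathbb D^{n-1}$, and their limit vanishes at $0$. By Hurwitz's theorem $q_z(\eta)=0$ for all $z$. So $q_w$ and $q_{\tilde w}$ have a common root, and $R(\zeta_\nu)\to0$. This proves (2).

For $\tilde w=(\lambda,\dots,\lambda)$ we have $p_{\lambda,\tilde w}(t)=(t-b(\lambda))^n$. Hence (2) says that $b(\lambda)$ is a root of every $p_{\lambda,w}$. In view of Lemma 2, each $b(\lambda_j)$ is then a root of $P_{F(A)}$. This gives (1) whenever the $b(\lambda_j)$ are distinct. Such tuples are dense in $\mathbb D^n$ because $b$ is non-constant. So (1) holds for all diagonal $A$ by continuity, and for all $A$ by Lemma 2. ∎

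It remains to find a regular value with only one preimage.

*Proof of Theorem 1.* We first show that $b$ is injective. Let $b(\lambda)=b(\mu)=c$ and put $A:=\operatorname{diag}(\lambda,\mu,\dots,\mu)$. By (1), $\sigma(F(A))=\sigma(c\mathbb I_n)$. Lemma 3 provides an $X$ with $F(X)=c\mathbb I_n$ and $\sigma(X)=\sigma(A)$, and $X$ is scalar by Lemma 4. Since $n\ge2$, both $\lambda$ and $\mu$ are eigenvalues of $X$. Hence $\lambda=\mu$.

Thus $b$ has exactly one zero $a$, and $b'(a)\neq0$. By Lemma 4,
$$F^{-1}(0)=\{a\mathbb I_n\}.$$
Put $L:=F'(a\mathbb I_n)$. If $V\in\mathcal M_n$ has eigenvalues $\mu_1,\dots,\mu_n$, then (1) gives, for small $t$,
$$\operatorname{tr}\bigl(F(a\mathbb I_n+tV)^2\bigr)=\sum_{j=1}^n b(a+t\mu_j)^2 .$$
Comparing the coefficients of $t^2$, we get $\operatorname{tr}(L(V)^2)=b'(a)^2\operatorname{tr}(V^2)$. By polarization,
$$\operatorname{tr}\bigl(L(V)L(W)\bigr)=b'(a)^2\operatorname{tr}(VW),\qquad V,W\in\mathcal M_n .$$
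If $L(V)=0$, the choice $W=V^*$ yields $V=0$. So $L$ is invertible, and $0$ is a regular value with exactly one preimage. By (A), $F$ has degree one. It is therefore a holomorphic bijection, and hence an automorphism. ∎

**Remark 6.** The proof uses nothing about $\mathbb D$ except that it is a bounded domain. For a bounded domain $D\subset\mathbb C$ let $\Omega_n(D)$ be the set of matrices with spectrum in $D$. It is open, and the curves in the proof of Lemma 2 show that it is connected. Given two such domains $D_1,D_2$, replace the unit circle above by $\partial D_1$ in the source and by $\partial D_2$ in the target. Replace $z=0$ in Lemma 5 by any point of $D_1^{n-1}$, and in the last step use $F-c\mathbb I_n$ and $b-c$ for any $c\in D_2$. The argument then shows that every proper holomorphic mapping $\Omega_n(D_1)\to\Omega_n(D_2)$, $n\geq 2$, is biholomorphic and satisfies (1) for a conformal mapping $b$ of $D_1$ onto $D_2$. For proper mappings between the corresponding symmetric products see [Cha-Gor 2013].

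**Acknowledgment.** Several ingredients come from earlier work. The statement of Lemma 3 and the invertibility of the derivative at a scalar matrix both occur, with other proofs, in [Zwo 2008]. Our proof of Lemma 3 is a holomorphic counterpart of the Green function argument in [Edi-Zwo 2005]. The constant unimodular root $\eta$ in Lemma 5 is also taken from that paper (Lemma 6 and Proposition 7 there), and the resultant replaces its computation with Jacobian minors. Deducing the invertibility of $L$ from the trace form is a familiar device in the study of spectrum-preserving linear mappings.
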